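\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\merr}{\overline{\mathcal{E}}_E}
\newcommand{\Eta}{\mathrm{H}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\atwo}{\langle2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\mvert}{\,|\,}
\newcommand{\tC}{\tilde{C}}
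\newcommand{\tQ}{\tilde{Q}}

\begin{document}

\title{Optimal Stein Factors for Spatial Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the approximation of a spatial random graph by a graph with Gibbs distributed vertices and conditionally independent edges, in the Wasserstein metric based on the GOSPA metric. For Poisson vertices of expected number $\Lambda$, Schuhmacher and Wirth bounded this distance by a vertex, an edge and an influence error, with factors of order $\log(\Lambda)/\Lambda$, $1/\Lambda$ and $\log(\Lambda)/\Lambda$. We show that the optimal orders are $1/\Lambda$, $1/\Lambda^2$ and $1/\Lambda$, and we give a bound that needs no influence error. Both results extend to Gibbs vertices under Dobrushin's condition, the latter with sharp leading constants. For bounded interactions of finite range we characterise the activities at which the vertex factor $1/\Lambda$ is valid. We also prove that, on the scale of the observation window, a vertex error $o(\Lambda)$ and a vanishing mean edge error guarantee convergence if and only if the pressure is differentiable, hence at all but countably many activities.
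\end{abstract}

\section{Introduction}

A spatial random graph has two sources of randomness, the positions of its vertices and the edges between them. A convenient reference model is the \emph{generalised random geometric graph}, in which the vertices form a Gibbs process and each pair $\{x,y\}$ is joined independently with probability $\kappa(x,y)$. One would like to know how close a given random graph is to this model when their local conditional distributions are close.

For point processes, bounds in terms of conditional intensities go back to \citet{BB92}. \citet{SX08} introduced what is now called the OSPA metric into Poisson process approximation, \citet{DV18} treated the unnormalised Kantorovich--Rubinstein distance to a Poisson process, and \citet{SS14} obtained total variation bounds for Gibbs targets. In normalised metrics the constants, known as Stein factors, decrease with the expected number $\Lambda$ of points. Uniform estimates for the solution of the Stein equation typically lose a logarithm, which \citet{BWX00} avoided by estimates that depend on the configuration. For graphs on a fixed vertex set, \citet{RR19} gave bounds in terms of conditional edge probabilities.

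\citet{SW24} joined these two lines of work; see also the survey by \citet{BFR26}. Their bounds consist of a vertex error $\err_V$, an edge error $\err_E$, and an error $\err_I$ that measures the influence of an extra vertex on the edges between the other vertices. If the target has Poisson vertices, they show that the Wasserstein distance with respect to the GOSPA metric is at most a constant times
\begin{equation}\label{eq:old}
 \frac{\log\Lambda}{\Lambda}\,\err_V+\frac1\Lambda\,\err_E+\frac{\log\Lambda}{\Lambda}\,\err_I
\end{equation}
for large $\Lambda$. For Gibbs vertices their factors do not decrease with $\Lambda$, and they remark that the gain is quickly lost as the target moves away from a Poisson process. Note also that $\err_E$ is a sum over about $\Lambda^2$ pairs. So \eqref{eq:old} is small only if the edge probabilities agree on average up to $o(1/\Lambda)$.

In the present paper we replace \eqref{eq:old} by
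\begin{equation}\label{eq:new}
 \frac1\Lambda\,\err_V+\frac1{\Lambda^2}\,\err_E+\frac1\Lambda\,\err_I
\end{equation}
and show that all three orders are optimal. We deduce this from our main Theorem~\ref{thm:main}, which has no influence term and does not require a Papangelou kernel. For two graphs $G_1,G_2$ with Poisson vertices of intensities $\lambda_1,\lambda_2$, total masses $\Lambda_1,\Lambda_2$ and connection functions $\kappa_1,\kappa_2$, it gives
\begin{align*}
 W_{\G,i}\bigl(\mathcal L(G_1),\mathcal L(G_2)\bigr)
 &\le \frac{21\,\tC_i}{8\Lambda_2}\int|\lambda_1(x)-\lambda_2(x)|\,dx\\
 &\quad+\frac{C_E}{2\Lambda_1^2}\iint|\kappa_1(x,y)-\kappa_2(x,y)|\,\lambda_1(x)\lambda_1(y)\,dx\,dy,
\end{align*}
where $\tC_i$ and $C_E$ are constants of the metric.

The main theorem holds for all Gibbs targets that satisfy the stability condition of \citet{SW24}. If the Dobrushin constant $\eps$ is less than one, we obtain \eqref{eq:new}, and the vertex factor in the main theorem is asymptotically at most $\tC_i/((1-\eps)\Lambda)$. This constant is sharp, and at $\eps=1$ there may be no decay at all. For interactions of finite range one can go considerably further. The order $1/\Lambda$ holds, uniformly in the boundary condition and the underlying metrics, exactly under a Dobrushin--Shlosman condition. Without any mixing assumption, and with distances measured on the scale of the window, $\err_V=o(\Lambda)$ remains the right requirement precisely at the activities without a first-order transition in the density.

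Our proofs do not rest on better uniform estimates for the Stein solution. A coarea formula reduces the problem to distributions that arise from the target by conditioning on an event. For these, the normalisation in the metric can be controlled under the target distribution alone. Reduction to indicator functions is a classical device for $L^1$ functional inequalities; see \citet{BH97}.

The paper is organised as follows. Section~\ref{sec:setup} fixes the models, error terms and metrics. Section~\ref{sec:coarea} contains the coarea formula and identifies the optimal vertex factor of an arbitrary Gibbs target in terms of its unnormalised counterpart. In Section~\ref{sec:stein} we prove the bounds for random graphs and their optimality. Section~\ref{sec:appl} treats nearest neighbour graphs and interactions of finite range.

\section{Setup and Notation}\label{sec:setup}

We largely keep the notation of \citet{SW24}. Let $\mcx\subset\R^d$ be compact and let $\alpha$ be a finite diffuse measure on $\mcx$. The space $\mfn$ consists of the finite subsets of $\mcx$, viewed as counting measures and equipped with the weak topology. We write $\xi^{\atwo}$ for the set of two-element subsets of $\xi$ and $\G$ for the space of graphs $(\xi,\sigma)$ with $\xi\in\mfn$ and $\sigma\subset\xi^{\atwo}$. A random graph $(\Xi,\Sigma)\sim P\otimes Q$ is specified by the law $P$ of its vertices and the conditional law $Q(\xi,\cdot)$ of its edges. We always assume $\E|\Xi|<\infty$, since the vertex error is infinite otherwise.

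The total variation norm of a signed measure is $\|\cdot\|$. Thus $d_{TV}(P,P')=\frac12\|P-P'\|$, and $\|\xi-\eta\|$ is the size of the symmetric difference. Put $D_xf(\xi)=f(\xi+\delta_x)-f(\xi)$ and $\nu f=\int f\,d\nu$.

\subsection{Gibbs processes and the vertex error}

The target vertex process $\Eta$ has law $\mu=P^\lambda$, with a density $u$ with respect to the Poisson process of intensity measure $\alpha$. Its conditional intensity $\lambda\ge0$ is a measurable function with $u(\xi+\delta_x)=\lambda(x\mvert\xi)u(\xi)$. Where $u$ vanishes, any version of $\lambda$ may be used. Let $\bar\lambda(\xi)=\int\lambda(x\mvert\xi)\,\alpha(dx)$. Throughout we assume $\bar\lambda(\emptyset)>0$ and
\begin{equation}
 \Lambda^*:=\sup_{\xi\in\mfn}\bar\lambda(\xi)<\infty.\tag{LS}
\end{equation}
Set
\[
 \Lambda=\E|\Eta|,\qquad
 \eps=\sup_{\|\xi-\eta\|=1}\int|\lambda(x\mvert\xi)-\lambda(x\mvert\eta)|\,\alpha(dx),\qquad
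 m=\frac{\bar\lambda(\emptyset)}{1+\eps}.
\]
Adding the points of $\xi$ one at a time, we see that
\begin{equation}\label{eq:birth}
 \bar\lambda(\xi)\ge(1+\eps)m-\eps|\xi|.
\end{equation}

For a finite signed measure $\nu$ on $\mfn$ under which $|\xi|$ is integrable, define measures on $\mfn\times\mcx$ by
\[
 \mcc_\nu h=\int\sum_{x\in\xi}h(\xi-\delta_x,x)\,\nu(d\xi),\qquad
 \mcb_\nu h=\iint h(\xi,x)\lambda(x\mvert\xi)\,\alpha(dx)\,\nu(d\xi).
\]
The Georgii--Nguyen--Zessin (GNZ) equation states that $\mcc_\mu=\mcb_\mu$. It gives $\Lambda=\E\bar\lambda(\Eta)$, so that $m\le\Lambda\le\Lambda^*$ by \eqref{eq:birth}. For a Poisson process the three numbers coincide. The \emph{vertex error} is
\[
 \err_V(\nu)=\|\mcc_\nu-\mcb_\nu\|,\qquad \err_V=\err_V(P).
\]
If $\Xi$ has a Papangelou kernel $L$, then $\err_V=\E\int|L(dx\mvert\Xi)-\lambda(x\mvert\Xi)\alpha(dx)|$, which is the vertex error of \citet{SW24}.

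\subsection{Generalised random geometric graphs and the edge errors}

Let $\kappa\colon\mcx^2\to[0,1]$ be symmetric and measurable. Under $Q^\kappa(\xi,\cdot)$, each $e\in\xi^{\atwo}$ is present independently with probability $\kappa(e)$. Our target is $P^\lambda\otimes Q^\kappa$.

For the law $q$ of a random subset $\Sigma$ of a finite set of potential edges, and a potential edge $e$, let
\begin{equation}\label{eq:ve}
 v_e(q)=\E\bigl|\Prob(e\in\Sigma\mvert\Sigma\setminus\{e\})-\kappa(e)\bigr|
 =\sum_{\sigma\not\ni e}\bigl|(1-\kappa(e))\,q(\sigma\cup\{e\})-\kappa(e)\,q(\sigma)\bigr|.
\end{equation}
Put $s(\xi)=\sum_{e\in\xi^{\atwo}}v_e(Q(\xi,\cdot))$ and $\bar v(\xi)=s(\xi)/\binom{|\xi|}2\in[0,1]$, where $0/0=0$. The \emph{mean edge error} is
\[
 \merr=\E\,\bar v(\Xi).
\]

To define the other two errors in \eqref{eq:old}, split $Q(\xi+\delta_x,\cdot)$ into the law $\tQ_1(\xi,x;\cdot)$ of the edges within $\xi$ and the conditional law $\tQ_{2|1}(\xi,x,\sigma;\cdot)$ of the edges at $x$, given that the former equal $\sigma$. With
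\[
 w(\xi,x,\sigma)=\sum_{y\in\xi}v_{\{x,y\}}\bigl(\tQ_{2|1}(\xi,x,\sigma;\cdot)\bigr),\qquad
 I(\xi,x)=\|\tQ_1(\xi,x;\cdot)-Q(\xi,\cdot)\|,
\]
they are
\[
 \err_E=\E\int w(\Xi,x,\Sigma)\,\lambda(x\mvert\Xi)\,\alpha(dx),\qquad \err_I=\int I\,d\mcc_P.
\]
Each of $\err_V,\err_E,\err_I$ is an integral over pairs $(\xi,x)$. We denote the contributions of $\{|\xi|=n\}$ by $\err_{V,n},\err_{E,n},\err_{I,n}$.

\subsection{Metrics}

For a graph $(\xi,\sigma)$ and $e\in\xi^{\atwo}$, put $\sigma_e=e$ if $e\in\sigma$ and $\sigma_e=\circ$ otherwise. Let $d_V\le C_V$ be a metric on $\mcx$, and let $d_E\le C_E$ be a pseudometric on $\mcx^{\atwo}\cup\{\circ\}$ that separates $\circ$ from all edges. Both are assumed lower semicontinuous. For graphs $G=(\xi,\sigma)$ and $G'=(\eta,\tau)$ with $l=|\xi|\le|\eta|=n$, $n\ge2$, and an injection $\pi$ from $\xi'\subset\xi$ into $\eta$, let
\[
 A(\pi)=\frac1n\sum_{x\in\xi'}d_V(x,\pi x)+\frac1{n(n-1)}\sum_{e\in(\xi')^{\atwo}}d_E(\sigma_e,\tau_{\pi e}).
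\]
The GOSPA metrics of \citet{SW23}, with the penalties used in \citet{SW24}, are
\begin{align*}
 d_{\G,1}(G,G')&=\min_\pi A(\pi)+C_V\frac{n-l}n+\frac{C_E}2\Bigl(1-\frac{l(l-1)}{n(n-1)}\Bigr),\\
 d_{\G,2}(G,G')&=\min_\pi\Bigl[A(\pi)+\sum_{e\in\eta^{\atwo}\setminus(\pi\xi)^{\atwo}}\frac{d_E(\circ,\tau_e)}{n(n-1)}\Bigr]+(C_V+C_E)\frac{n-l}n,
\end{align*}
where $\pi$ runs over the injections defined on all of $\xi$. Two one-vertex graphs are at the distance of their vertices, and at distance $C_V+\frac i2C_E$ from the empty graph. Let $\tC_i=C_V+iC_E$. If $\pi$ matches only $k$ vertices, then at most $(n-k)(n-1)$ pairs of $\eta$ are not matched by it. Extending $\pi$ arbitrarily therefore gives
\begin{equation}\label{eq:partial}
 d_{\G,i}(G,G')\le A(\pi)+\tC_i(1-k/n),
\end{equation}
which is also true for $n=1$. Moreover, $d_{\G,2}\ge d_{\G,1}\ge C_V(1-l/n)$.

On $\mfn$ we use the metric $\|\xi-\eta\|$ and the OSPA metric over the discrete metric,
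\[
 \rho(\xi,\eta)=1-\frac{|\xi\cap\eta|}{\max\{|\xi|,|\eta|\}},\qquad\rho(\emptyset,\emptyset)=0.
\]
The Wasserstein metrics for $d_{\G,i}$, $\|\cdot\|$ and $\rho$ are denoted by $W_{\G,i}$, $W_1$ and $W_\rho$. The Kantorovich--Rubinstein theorem holds for lower semicontinuous metrics on Polish spaces \citep[Theorem~1.14]{V03}. Hence each of these distances is both an infimum over couplings and a supremum over bounded measurable $1$-Lipschitz functions. In particular it depends only on the difference of the two laws, and is homogeneous in this difference.

Finally, let $K_0$, $K_1$ and $K_\rho$ be the smallest constants such that, for all $P$,
\[
 d_{TV}(P,\mu)\le K_0\,\err_V(P),\qquad W_1(P,\mu)\le K_1\,\err_V(P),\qquad W_\rho(P,\mu)\le K_\rho\,\err_V(P).
\]
They depend only on the target vertex process and satisfy $K_\rho\le K_0\le K_1$. We use the term Stein factor for such constants, however they are estimated.

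\section{A Coarea Formula for the Vertex Error}\label{sec:coarea}

By the GNZ equation, a measure with density $g$ with respect to $\mu$ has vertex error
\begin{equation}\label{eq:gradient}
 \err_V(g\mu)=\int|D_xg(\xi)|\,\mcc_\mu(d\xi,dx).
\end{equation}
This is the $L^1$-norm of a gradient, so it splits over the level sets of $g$.

\begin{lemma}\label{le:coarea}
Let $P=g\mu+P_s$ be the Lebesgue decomposition of $P$. Then
\[
 \err_V(P)=\err_V(P_s)+\int_0^\infty\err_V(\one_{\{g>t\}}\mu)\,dt.
\]
\end{lemma}

\begin{proof}
Let $S$ be a $\mu$-null set that carries $P_s$. The set of $(\xi,x)$ with $\xi\in S$ or $\xi+\delta_x\in S$ carries $\mcc_{P_s}-\mcb_{P_s}$ and is null for $\mcc_\mu=\mcb_\mu$. Hence $\err_V(P)=\err_V(P_s)+\err_V(g\mu)$. Now insert $|a-b|=\int_0^\infty|\one_{\{a>t\}}-\one_{\{b>t\}}|\,dt$ into \eqref{eq:gradient}.
\end{proof}

\begin{theorem}\label{thm:transfer}
For every $M>0$,
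\[
 K_\rho\le\frac{K_1+K_0\,\E(M-|\Eta|)_+}{M}.
\]
\end{theorem}

\begin{proof}
Let $\psi(\xi)=(1-|\xi|/M)_+$, so that the right-hand side is $c=K_1/M+K_0\,\mu\psi$. For $\xi\ne\eta$ write $\rho(\xi,\eta)=j/n$, where $n=\max\{|\xi|,|\eta|\}$ and $j\le\min\{n,\|\xi-\eta\|\}$. Since $j/n=j/M+(j/n)(1-n/M)$, we have
\[
 \rho(\xi,\eta)\le\|\xi-\eta\|/M+\min\{\psi(\xi),\psi(\eta)\}.
\]
Consequently any two laws satisfy
\begin{equation}\label{eq:twolaws}
 W_\rho(P',P'')\le W_1(P',P'')/M+\min\{P'\psi,P''\psi\}.
\end{equation}
We claim that
\begin{equation}\label{eq:extreme}
 W_\rho(P',\mu)\le W_1(P',\mu)/M+d_{TV}(P',\mu)\,\mu\psi\le c\,\err_V(P')
\end{equation}
if $P'$ is singular to $\mu$ or of the form $\mu_A=\mu(\cdot\mvert A)$ with $0<\mu(A)<1$. In the singular case this is \eqref{eq:twolaws}, because $d_{TV}(P',\mu)=1$. In the other case,
\[
 \mu_A-\mu=\mu(A^c)(\mu_A-\mu_{A^c}),\qquad d_{TV}(\mu_A,\mu)=\mu(A^c),\qquad\min\{\mu_A\psi,\mu_{A^c}\psi\}\le\mu\psi.
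\]
So we apply \eqref{eq:twolaws} to $\mu_A$ and $\mu_{A^c}$ and multiply by $\mu(A^c)$.

Let $f$ be bounded, measurable and $1$-Lipschitz for $\rho$. By \eqref{eq:extreme} and homogeneity, $|\nu(f-\mu f)|\le c\,\err_V(\nu)$ for $\nu=P_s$ and for each $\nu=\one_{\{g>t\}}\mu$. As $P=P_s+\int_0^\infty\one_{\{g>t\}}\mu\,dt$, Lemma~\ref{le:coarea} yields $|Pf-\mu f|\le c\,\err_V(P)$.
\end{proof}

Part b) of the next result says that $K_\rho$ is of order $K_1/\Lambda$ whenever $m$ and $1+\Lambda^*$ are comparable. No smallness of the interaction is needed.

\begin{theorem}\label{thm:factor}
The following hold for every Gibbs target satisfying \textup{(LS)}.
\begin{enumerate}
\item[a)] $1\le K_0\le K_1\le e^{2\Lambda^*}$ and $K_\rho\ge\E(1+|\Eta|)^{-1}\ge(1+\Lambda)^{-1}$.
\item[b)] $\displaystyle\frac{K_1}{24(1+\Lambda^*)}\le K_\rho\le\frac{8K_1}{m}$.
\item[c)] $K_\rho\le\frac{21}8K_0K_1/\Lambda$. If $\Lambda>1$ and $\vartheta:=2\sqrt{K_1\log(\Lambda)/\Lambda}<1$, then also
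\[
 K_\rho\le\frac{K_1}{\Lambda}\Bigl(\frac1{1-\vartheta}+\frac1\Lambda\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $N=|\Eta|$. For $\nu=P-c\mu$ with $c\ge0$, let $\nu_n$ be the restriction of $\nu$ to $\{|\xi|=n\}$. We have $\mcc_\nu-\mcb_\nu=\mcc_P-\mcb_P$ and $|\mcc_\nu|=\mcc_{|\nu|}$, whence
\begin{equation}\label{eq:levels}
 (n+1)\|\nu_{n+1}\|\le\Lambda^*\|\nu_n\|+\err_{V,n}.
\end{equation}

a) As $\mu(\{\emptyset\})>0$, we can choose $c$ such that $\nu_0=0$. Induction in \eqref{eq:levels} gives
\[
 n\|\nu_n\|\le\sum_{k<n}\frac{k!}{(n-1)!}(\Lambda^*)^{n-1-k}\err_{V,k}
 \le\sum_{k<n}\frac{(\Lambda^*)^{n-1-k}}{(n-1-k)!}\err_{V,k},
\]
so $\sum_nn\|\nu_n\|\le e^{\Lambda^*}\err_V$. If $|D_xf|\le1$ and $f(\emptyset)=0$, then $|f(\xi)|\le|\xi|$ and
\[
 |Pf-\mu f|=|\nu f-\nu(\mfn)\,\mu f|\le(1+\Lambda)e^{\Lambda^*}\err_V\le e^{2\Lambda^*}\err_V.
\]

For the lower bounds let $A=\{\xi:\xi(B)\ge1\}$. The intensity measure of $\Eta$ is diffuse and non-zero, so $\mu(A)$ can be made positive and arbitrarily small by the choice of $B$. By \eqref{eq:gradient}, $\err_V(\mu_A)=\Prob(\Eta(B)=1)/\mu(A)\le1$. On the other hand $d_{TV}(\mu_A,\mu)=1-\mu(A)$. Since $\rho(\xi,\eta)\ge1/(1+|\eta|)$ whenever $\xi\not\subset\eta$, we also have $W_\rho(\mu_A,\mu)\ge\E(1+N)^{-1}-\mu(A)$. Let $\mu(A)\to0$ and use Jensen's inequality.

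b) Let $p_n=\Prob(N=n)$. The GNZ equation and \eqref{eq:birth} give $(n+1)p_{n+1}\ge mp_n$ for $n\le m$. With $k=\lfloor m/2\rfloor$ we get $p_{k-l}\le2^{-l}$ for $0\le l\le k$. Hence $\E(m/2-N)_+\le1+\sum_ll2^{-l}=3$, and Theorem~\ref{thm:transfer} with $M=m/2$ proves the upper bound.

For the lower bound take $\nu=P-\mu$, $j=\lceil2\Lambda^*\rceil$ and $M=2j+2\le4(1+\Lambda^*)$. By \eqref{eq:levels}, the numbers $z_n=n\|\nu_n\|$ satisfy $z_{n+1}\le z_n/2+\err_{V,n}$ for $n\ge j$. Also $z_j\le j\|\nu\|\le2jW_1(P,\mu)$. Therefore
\[
 \sum_{n>M}z_n\le2^{j-M}z_j+2\err_V\le\tfrac14W_1(P,\mu)+2\err_V.
\]
We integrate the inequality
\[
 \|\xi-\eta\|\le2M\rho(\xi,\eta)+2|\xi|\one_{\{|\xi|>M\}}+2|\eta|\one_{\{|\eta|>M\}}
\]
against the couplings of the positive and negative parts of $\nu$. This gives
\[
 W_1(P,\mu)\le2MW_\rho(P,\mu)+\tfrac12W_1(P,\mu)+4\err_V.
\]
Thus $K_1\le4MK_\rho+8$, and $8\le8(1+\Lambda^*)K_\rho$ by a).

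c) For $t\ge0$ let $\phi(t)=\log\E e^{-tN}$, and let $P_t$ have density $e^{-t|\xi|-\phi(t)}$ with respect to $\mu$. Under $P_t$ the mean number of points is $-\phi'(t)$, and $\err_V(P_t)=-(e^t-1)\phi'(t)$ by \eqref{eq:gradient}. The test function $|\xi|$ in the definition of $K_1$ shows that
\[
 \Lambda\le-\phi'(t)\bigl(1+K_1(e^t-1)\bigr)\le-\phi'(t)e^{K_1t},
\]
where we used $K_1\ge1$. Hence $\phi'(t)\le-\Lambda(1-K_1t)$ and $\phi(t)\le-\Lambda t+K_1\Lambda t^2/2$. Expansion at $t=0$ and Markov's inequality yield
\[
 \operatorname{Var}N\le K_1\Lambda,\qquad\Prob\bigl(N\le(1-\vartheta)\Lambda\bigr)\le e^{-\vartheta^2\Lambda/(2K_1)}=\Lambda^{-2}.
\]
For $M=2\Lambda/3$ we have $(M-N)_+\le(\Lambda-N)^2/(4(\Lambda-M))$, so $\E(M-N)_+\le3K_1/4$. For $M=(1-\vartheta)\Lambda$ we have $\E(M-N)_+\le M\Lambda^{-2}$. Both claims now follow from Theorem~\ref{thm:transfer} and a).
\end{proof}

\section{Stein's Method}\label{sec:stein}

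In view of Theorem~\ref{thm:factor}, the generator approach is needed only for the unnormalised constants $K_0$ and $K_1$. The edges are treated separately, conditionally on the vertices.

\subsection{Couplings}

For the vertices we use the coupling of birth-and-death processes from \citet{SS14}. For $\eps=0$, the following bound on $K_1$ is that of \citet{DV18}.

\begin{proposition}\label{prop:dobrushin}
If $\eps<1$, then $K_1\le\frac1{1-\eps}$ and $K_0\le\frac1\eps\log\frac1{1-\eps}$, where the latter bound is read as $1$ for $\eps=0$.
\end{proposition}

\begin{proof}
The process with generator
\[
 \mathcal Gh(\xi)=\int D_xh(\xi)\lambda(x\mvert\xi)\,\alpha(dx)-\sum_{x\in\xi}D_xh(\xi-\delta_x)
\]
is non-explosive by (LS) and has stationary law $\mu$. Couple two copies $\Eta_t^\xi,\Eta_t^\eta$ started in $\xi,\eta$ so that common points die together and joint births occur at the minimum of the two birth intensities. Then $Z_t=\|\Eta_t^\xi-\Eta_t^\eta\|$ decreases by one at rate $Z_t$ and increases by one at rate at most $\eps Z_t$. Consider the increasing functions
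\[
 V_1(n)=\frac n{1-\eps},\qquad V_0(n)=\sum_{j=1}^n\sum_{l\ge0}\frac{\eps^l}{j+l}\le V_1(n).
\]
When $Z_t=n\ge1$, the drifts of $V_1(Z_t)$ and $V_0(Z_t)$ are at most $-n$ and $-1$, respectively. Dynkin's formula gives
\[
 \int_0^\infty\E Z_t\,dt\le V_1(Z_0),\qquad\int_0^\infty\Prob(Z_t\ge1)\,dt\le V_0(Z_0).
\]
Let $f$ be bounded and measurable. Comparison with a stationary copy shows that
\[
 h(\xi)=-\int_0^\infty\bigl(\E f(\Eta_t^\xi)-\mu f\bigr)\,dt
\]
converges absolutely, with a bound linear in $|\xi|$. By the backward equation and dominated convergence, $\mathcal Gh=f-\mu f$. Hence
\[
 |Pf-\mu f|=\Bigl|\int D_xh(\xi)\,(\mcb_P-\mcc_P)(d\xi,dx)\Bigr|\le\err_V\sup_{\xi,x}|D_xh(\xi)|.
\]
The supremum is at most $V_1(1)$ if $|D_xf|\le1$, and at most $V_0(1)$ if $0\le f\le1$.
\end{proof}

For the edges we use the standard sequential coupling, as in \citet{M86}. The resulting estimate is the one of \citet{RR19} for a product target.

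\begin{lemma}\label{le:edges}
For every $\xi$ there is a coupling of $\Sigma\sim Q(\xi,\cdot)$ and $\Tau\sim Q^\kappa(\xi,\cdot)$ with $\E\|\Sigma-\Tau\|\le s(\xi)$. Consequently,
\[
 d_{TV}(P\otimes Q,P\otimes Q^\kappa)\le\E\min\{1,s(\Xi)\},\qquad
 W_{\G,i}(P\otimes Q,P\otimes Q^\kappa)\le\tfrac12C_E\,\merr.
\]
\end{lemma}

\begin{proof}
Enumerate $\xi^{\atwo}$ as $e_1,e_2,\ldots$ and take independent uniform variables $U_j$ on $[0,1]$. Put $e_j$ into $\Tau$ if $U_j\le\kappa(e_j)$. Put it into $\Sigma$ if $U_j\le q_j$, where $q_j$ is the conditional probability of $e_j$ under $Q(\xi,\cdot)$ given the earlier decisions for $\Sigma$. The two graphs differ at $e_j$ with probability $\E|q_j-\kappa(e_j)|$, which is at most $v_{e_j}(Q(\xi,\cdot))$ by Jensen's inequality. The last assertion follows from \eqref{eq:partial} with the identity matching.
\end{proof}

\subsection{Total variation bounds}

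Separating vertices and edges in this way removes the influence term.

\begin{theorem}\label{thm:tv}
For every random graph $(\Xi,\Sigma)\sim P\otimes Q$,
\[
 d_{TV}(P\otimes Q,P^\lambda\otimes Q^\kappa)\le K_0\,\err_V+\E\min\{1,s(\Xi)\}.
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{le:edges} with $d_{TV}(P\otimes Q^\kappa,\mu\otimes Q^\kappa)=d_{TV}(P,\mu)$.
\end{proof}

\begin{remark}
The corresponding bound of \citet{SW24} is $B^*(\err_V+\err_I)+\frac12\err_E$, where $B^*$ bounds the expected coupling time of two processes that initially differ in one vertex. The last step in the proof of Proposition~\ref{prop:dobrushin} shows that $K_0\le B^*$ for every $\eps$. Our edge term is averaged under $P\otimes Q$ itself. We have $\E s(\Xi)=\frac12\err_E$ if $\err_V=\err_I=0$, but in general the two edge terms differ.
\end{remark}

\subsection{Wasserstein bounds}

We come to the main result.

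\begin{theorem}\label{thm:main}
Let $P^\lambda\otimes Q^\kappa$ be a generalised random geometric graph satisfying \textup{(LS)}. For every random graph distribution $P\otimes Q$ and $i=1,2$,
\begin{equation}\label{eq:main}
 W_{\G,i}(P\otimes Q,P^\lambda\otimes Q^\kappa)\le\tC_iK_\rho\,\err_V+\frac{C_E}2\,\merr.
\end{equation}
If $m>1$, then also
\begin{equation}\label{eq:three}
\begin{split}
 W_{\G,i}(P\otimes Q,P^\lambda\otimes Q^\kappa)
 &\le\Bigl(\tC_iK_\rho+\frac{2C_E}{m-1}\Bigr)\err_V\\
 &\quad+\frac{C_E}{2m(m-1)}\,\err_E+\frac{3C_E}{2(m-1)}\,\err_I.
\end{split}
\end{equation}
Here $K_\rho\le\min\{K_0,8K_1/m\}$. If $\eps<1$, then $m\ge\frac{1-\eps}{1+\eps}\Lambda$ and
\begin{equation}\label{eq:explicit}
 K_\rho\le\frac{21}{8}\,\frac{\eps^{-1}\log\frac1{1-\eps}}{(1-\eps)\Lambda},\qquad
 K_\rho\le\frac{1+o(1)}{(1-\eps)\Lambda},
\end{equation}
the latter as $\Lambda\to\infty$ and $(1-\eps)\Lambda/\log\Lambda\to\infty$. For Poisson vertices, $\eps=0$ and $m=\Lambda$.
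\end{theorem}

The step from \eqref{eq:main} to \eqref{eq:three} requires a lemma. The difficulty is that $\err_E$ gives little weight to graphs with few vertices. However, an edge error in a small graph either persists when vertices are added or is recorded by $\err_V+\err_I$.

\begin{lemma}\label{le:compare}
If $m>1$, then
\[
 \merr\le\frac{\err_E}{m(m-1)}+\frac{4\err_V+3\err_I}{m-1}.
\]
\end{lemma}

\begin{proof}
Let $a_n=\E[\bar v(\Xi)\one_{\{|\Xi|=n\}}]$. Then $a_0=a_1=0$, $\sum_na_n=\merr$ and $\sum_nna_n<\infty$. For $|\xi|=n$ we have $0\le w\le n$, so
\[
 \sum_{y\in\xi}v_{\{x,y\}}(Q(\xi+\delta_x,\cdot))=\int w(\xi,x,\sigma)\,\tQ_1(\xi,x;d\sigma)
 \le\int w(\xi,x,\sigma)\,Q(\xi,d\sigma)+\frac n2I(\xi,x).
\]
Integrate over $\{|\xi|=n\}$ with respect to $\mcc_P$. On the left every pair is counted twice. In the first term on the right, replacing $\mcc_P$ by $\mcb_P$ costs at most $n\err_{V,n}$. Thus
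\begin{equation}\label{eq:a1}
 n(n+1)a_{n+1}\le\err_{E,n}+n\bigl(\err_{V,n}+\tfrac12\err_{I,n}\bigr).
\end{equation}

Next let $|\eta|=n+1\ge3$, $x\in\eta$, $\xi=\eta-\delta_x$ and $e\in\xi^{\atwo}$. Two applications of the triangle inequality to the sum in \eqref{eq:ve} give
\[
 v_e(Q(\eta,\cdot))\ge v_e(\tQ_1(\xi,x;\cdot))\ge v_e(Q(\xi,\cdot))-I(\xi,x).
\]
Sum over $x$ and $e$ and divide by $\binom n2$. Each pair in $\eta$ occurs $n-1$ times, so
\[
 (n+1)\bar v(\eta)\ge\sum_{x\in\eta}\bigl[\bar v(\eta-\delta_x)-I(\eta-\delta_x,x)\bigr].
\]
We integrate with respect to $P$, replace $\mcc_P$ by $\mcb_P$ in the term with $\bar v$, and use \eqref{eq:birth}. The result is
\begin{equation}\label{eq:a2}
 \bigl((1+\eps)m-\eps n\bigr)a_n-(n+1)a_{n+1}\le\err_{V,n}+\err_{I,n},
\end{equation}
which holds trivially for $n=0,1$ as well.

Multiply \eqref{eq:a2} by $t_n=m-1+\min\{n,m\}$ and sum over $n$. Since $t_n$ is non-decreasing and lies in $[0,2m]$,
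\[
 (1+\eps)\sum_n(m-n)t_na_n\le2m(\err_V+\err_I).
\]
Now $(m-n)t_n=m(m-1)-u_n$, where $u_n=n(n-1)-(n-m)_+^2\le\min\{n(n-1),2mn\}$. By \eqref{eq:a1}, $\sum_nu_na_n\le\err_E+2m(\err_V+\frac12\err_I)$. Together these inequalities give $m(m-1)\merr\le\err_E+m(4\err_V+3\err_I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be measurable and $1$-Lipschitz for $d_{\G,i}$, and put $\bar f(\xi)=\int f(\xi,\sigma)\,Q^\kappa(\xi,d\sigma)$. The laws $Q^\kappa(\xi,\cdot)$ and $Q^\kappa(\eta,\cdot)$ can be coupled so that the edges within $\xi\cap\eta$ agree. By \eqref{eq:partial}, applied to the identity on $\xi\cap\eta$, we have $|\bar f(\xi)-\bar f(\eta)|\le\tC_i\rho(\xi,\eta)$. Hence
\[
 W_{\G,i}(P\otimes Q^\kappa,\mu\otimes Q^\kappa)\le\tC_iW_\rho(P,\mu)\le\tC_iK_\rho\,\err_V.
\]
Lemma~\ref{le:edges} now gives \eqref{eq:main}, and Lemma~\ref{le:compare} gives \eqref{eq:three}. The bounds on $K_\rho$ follow from Theorem~\ref{thm:factor} and Proposition~\ref{prop:dobrushin}. The bound on $m$ follows from $\Lambda=\E\bar\lambda(\Eta)\le\bar\lambda(\emptyset)+\eps\Lambda$.
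\end{proof}

\subsection{Optimality}

The factors in Theorem~\ref{thm:main} depend on the underlying metrics only through $C_V$ and $C_E$. To show that they are optimal among such bounds, we use the \emph{discrete metrics}: $d_V(x,y)=C_V$ for $x\ne y$, while $d_E$ equals $C_E$ if exactly one argument is $\circ$ and vanishes otherwise.

\begin{proposition}\label{prop:sharp}
Consider the discrete metrics. In a)--c), let $c,c'$ be constants for which $W_{\G,i}(P\otimes Q,P^\lambda\otimes Q^\kappa)\le c\,\err_V+c'\,\merr$ holds for all $P\otimes Q$.
\begin{enumerate}
\item[a)] For every target, $c\ge C_VK_\rho$. If $\Prob(|\Eta|\ge2)>0$, then $c'\ge C_E/2$.
\item[b)] For each $\eps\in[0,1)$ there are targets with $\Lambda\to\infty$ and $c\ge(1-o(1))\,\tC_i/((1-\eps)\Lambda)$.
\item[c)] There are targets with $\eps=1$ and $\Lambda\to\infty$ for which $c$ is bounded away from zero.
\item[d)] For Poisson vertices and $\kappa\equiv0$, any bound $c_V\err_V+c_E\err_E+c_I\err_I$ that is valid for all $P\otimes Q$ satisfies
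\[
 c_V\ge\frac{C_V}{1+\Lambda},\qquad c_E\ge\frac{C_E\,\Prob(|\Eta|\ge2)}{2\Lambda^2},\qquad c_I\ge\frac{C_E/4-c_E}{\Lambda}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F(\xi,\sigma)=|\sigma|/\binom{|\xi|}2$ be the edge density. For graphs with $l\le n$ vertices and any matching, $\binom n2|F(G)-F(G')|$ is at most the number of matched pairs that disagree plus $\binom n2-\binom l2$. Hence $d_{\G,i}(G,G')\ge\frac12C_E|F(G)-F(G')|$. Also $d_{\G,i}(G,G')\ge C_V\rho(\xi,\eta)$.

a) The first claim follows by taking $Q=Q^\kappa$. For the second take $P=\mu$, and let $Q$ produce either the complete or the edgeless graph. In both cases $\merr$ is the absolute difference of the expectations of $F$. The two values of $\merr$ add up to $\Prob(|\Eta|\ge2)$, so one of them is positive.

For b) and c), let $\alpha(\mcx)=1$, $\kappa\equiv1$, $Q=Q^\kappa$ and $\lambda(x\mvert\xi)=\ell(|\xi|)$. Then $p_n=\Prob(|\Eta|=n)$ satisfies $p_{n+1}/p_n=\ell(n)/(n+1)$. The integer $k$ below tends to infinity.

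b) Take $\ell(n)=(1-\eps)k+\eps\min\{n,2k\}$. For fixed $t\in(0,1)$, let $P$ be the Gibbs law with conditional intensity $\ell(|\xi|)-t(1-\eps)k$, so that $\err_V=t(1-\eps)k$. At $n\sim zk$, the ratio of consecutive count probabilities under $P$ tends to $[(1-\eps)(1-t)+\eps\min\{z,2\}]/z$. This function is strictly decreasing and equals one at $z=1-t$. Hence $|\Xi|/k\to1-t$ in probability. In the same way $|\Eta|/k\to1$, and so $\Lambda=\E\ell(|\Eta|)\sim k$. Complete graphs whose sizes have ratio $1-t+o(1)$ are at distance at least $\tC_it-C_Et^2/2-o(1)$. Thus $\liminf(1-\eps)\Lambda c\ge\tC_i-C_Et/2$, and we let $t\to0$.

c) Take $\ell(n)=\min\{\max\{n+1,2k\},4k\}$. Then $p_n$ is constant and maximal on $[2k,4k]$, and it decays geometrically beyond any distance of order $k$ from this interval. So $|\Eta|/k$ converges in law to the uniform distribution on $[2,4]$, and $p_{3k+1}\sim1/(2k)$. For $P=\mu(\cdot\mvert|\xi|\le3k)$, Equation~\eqref{eq:gradient} gives
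\[
 \err_V=\frac{(3k+1)p_{3k+1}}{\Prob(|\Eta|\le3k)}\longrightarrow3.
\]
Since $\Prob(|\Eta|\ge7k/2)\to1/4$, the Wasserstein distance is at least $C_V/28-o(1)$.

d) The first inequality follows as in a), together with Theorem~\ref{thm:factor}a). For the others take $P=\mu$. The complete graph has $\err_E=\Lambda^2$, $\err_I=0$ and distance at least $\frac12C_E\Prob(|\Eta|\ge2)$. Finally, consider the graph that is complete if it has two vertices and edgeless otherwise. With $p_2=\Prob(|\Eta|=2)$, it has $\err_E=2p_2$, $\err_I=2\Lambda p_2$ and distance at least $\frac12C_Ep_2$.
\end{proof}

\begin{remark}
For Poisson targets we have shown $(1-e^{-\Lambda})/\Lambda\le K_\rho\le21/(8\Lambda)$ and $\Lambda K_\rho\to1$. We do not know whether the lower bound is the exact value for every $\Lambda$.
\end{remark}

\section{Applications}\label{sec:appl}

We first illustrate the removal of the influence term. We then turn to interactions of finite range, for which the restriction $\eps<1$ can be overcome. In this section $\alpha$ is Lebesgue measure, and $|B|$ denotes the volume of a Borel set $B\subset\R^d$.

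\subsection{Nearest neighbour graphs}

In the $k$-nearest neighbour graph, two vertices are joined if one is among the $k$ vertices closest to the other. An extra vertex can destroy edges between other vertices, which is why \citet{SW24} give this graph as their example with non-vanishing influence. For a Poisson intensity $\lambda$, let $V(x,y)=\int_{\mcx\cap\B(x,|x-y|)}\lambda(z)\,dz$.

\begin{corollary}
Let $Q$ be the edge kernel of the $k$-nearest neighbour graph, and let $\kappa(x,y)=\one\{\min(V(x,y),V(y,x))<k\}$. If $\Lambda\ge4$, then
\[
 W_{\G,i}(P^\lambda\otimes Q,P^\lambda\otimes Q^\kappa)\le10\,C_E\sqrt k/\Lambda.
\]
In particular the distance is $O(\Lambda^{-1/2})$ in the dense regime $k\asymp\Lambda$.
\end{corollary}

\begin{proof}
Here $\err_V=0$, and $s(\Xi)$ counts the pairs on which the two rules disagree. The image of $\lambda(y)\,dy$ under $V(x,\cdot)$ is Lebesgue measure on $[0,\Lambda]$. Let $(N_t)$ be a unit rate Poisson counting process with $k$-th jump time $\Gamma_k$. The Mecke formula gives
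\[
 \E s(\Xi)\le\Lambda\int_0^\infty\Prob\bigl(\one_{\{N_t<k\}}\ne\one_{\{t<k\}}\bigr)\,dt=\Lambda\,\E|\Gamma_k-k|\le\Lambda\sqrt k.
\]
We have $\Prob(|\Xi|<\Lambda/2)\le4/\Lambda$, and $\binom{|\Xi|}2\ge\Lambda^2/16$ off this event. Hence $\merr\le20\sqrt k/\Lambda$, and \eqref{eq:main} applies.
\end{proof}

\subsection{Interactions of finite range}\label{ssec:finite}

Let $\gamma(x\mvert\xi)\ge0$ be a bounded, measurable, translation invariant function of a finite set $\xi\subset\R^d$ and a point $x\notin\xi$. Assume that it depends on $\xi$ only through $\xi\cap\B(x,r)$, that $\gamma(x\mvert\emptyset)=1$, and that
\[
 \gamma(x\mvert\xi)\,\gamma(y\mvert\xi+\delta_x)=\gamma(y\mvert\xi)\,\gamma(x\mvert\xi+\delta_y).
\]
Hard-core, Strauss and area-interaction processes are examples. Fix an activity $\beta>0$ and put $b=\beta\sup\gamma$. For a bounded Borel set $B$ and a finite boundary condition $\zeta\subset B^c$, let $\mu_B^\zeta$ be the Gibbs law on $B$ with conditional intensity $\beta\gamma(x\mvert\xi+\zeta)$.

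An \emph{$R$-box} is a product of compact intervals with lengths in $[R,2R]$. For the target $\mu_B^\zeta$ on an $R$-box with $R\ge4r$, we have $\eps\le b|\B(0,r)|$, $\bar\lambda(\emptyset)\ge2^{-d}\beta|B|$ and $\Lambda^*\le b|B|$. Therefore
\begin{equation}\label{eq:volume}
 m\asymp\Lambda\asymp1+\Lambda^*\asymp|B|,
\end{equation}
uniformly in $R$, $B$ and $\zeta$. So the factors of $\err_E$ and $\err_I$ in \eqref{eq:three} have the orders $\Lambda^{-2}$ and $\Lambda^{-1}$ at every activity. The vertex factor is governed by
\[
 J(R)=\sup W_1\bigl(\mu_B^\zeta,\mu_B^{\zeta+\delta_y}\bigr),
\]
where the supremum is over all $R$-boxes $B$, all $\zeta$ and all $y\notin B\cup\zeta$.

\begin{theorem}\label{thm:mixing}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that
\[
 W_{\G,i}(P\otimes Q,\mu_\mcx^\zeta\otimes Q^\kappa)\le\frac{C\tC_i}{\Lambda}\,\err_V+\frac{C_E}2\,\merr
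\]
for all $R$-boxes $\mcx$ with $R\ge4r$ and all $\zeta$, $\kappa$, $d_V$, $d_E$ and $P\otimes Q$.
\item[(ii)] $\sup_{R\ge4r}J(R)<\infty$.
\item[(iii)] $J(R)\bigl((1+2r/R)^d-1\bigr)<1$ for some $R\ge4r$.
\end{enumerate}
\end{theorem}

Condition (iii) is a finite-size condition in the sense of \citet{DS85}. The contraction argument below is the usual one for block updates; compare \citet{RvH14} and \citet{MP22}. For the target $\mu=\mu_\mcx^\zeta$ and a Borel set $B\subset\mcx$, let $\Pi_B$ be the Markov kernel that keeps $\xi'=\xi\setminus B$ and resamples the points in $B$ from $\mu_B^{\zeta+\xi'}$. It preserves $\mu$. Let $\err_V(P;B)$ be the mass of $|\mcc_P-\mcb_P|$ on $\mfn\times B$.

\begin{lemma}\label{le:local}
$W_1(P,P\Pi_B)\le e^{2b|B|}\,\err_V(P;B)$.
\end{lemma}

\begin{proof}
Let $P^{\xi'}$ be the conditional law of $\Xi\cap B$ given $\Xi\setminus B=\xi'$. Adding or removing a point of $B$ leaves $\xi'$ unchanged. So the restriction of $\mcc_P-\mcb_P$ to $\mfn\times B$ disintegrates over $\xi'$, and $\err_V(P;B)$ is the average of the vertex errors of $P^{\xi'}$ relative to $\mu_B^{\zeta+\xi'}$. For a $1$-Lipschitz function $f$, apply the bound $K_1\le e^{2\Lambda^*}$ of Theorem~\ref{thm:factor}a) to $f(\xi'+\cdot)$ and average over $\xi'$. The proof of that bound uses neither compactness nor $\bar\lambda(\emptyset)>0$.
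\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}a), statement (i) holds if and only if $\Lambda K_\rho$ is bounded over the targets in question. By Theorem~\ref{thm:factor}b) and \eqref{eq:volume}, this is equivalent to boundedness of $K_1$. The vertex error of $\mu_B^{\zeta+\delta_y}$ relative to $\mu_B^\zeta$ is at most $b|\B(0,r)|$, so (i) implies (ii). Clearly (ii) implies (iii).

Fix $R$ as in (iii) and let $q<1$ be the left-hand side there. We bound $K_1$ for an admissible box, which we may take to be $\mcx=\prod_j[0,L_j]$. If some $L_j<R$, then $|\mcx|\le(2R)^d$ and $K_1\le e^{2b(2R)^d}$. Otherwise let
\[
 Z=\prod_j[-R,L_j-R],\qquad B_z=(z+[0,2R]^d)\cap\mcx,\qquad\Pi=\frac1{|Z|}\int_Z\Pi_{B_z}\,dz.
\]
Every $B_z$ is an $R$-box. For $y\in\mcx$, the set $Z_y=\{z\in Z:y\in B_z\}$ is an $R$-box too. The set of $z\in Z\setminus Z_y$ with $\operatorname{dist}(y,B_z)\le r$ has volume at most $|Z_y|((1+2r/R)^d-1)$.

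Let $f$ be $1$-Lipschitz for $\|\cdot\|$. Then $|D_y\Pi_{B_z}f|$ vanishes for $z\in Z_y$, is at most $1+J(R)$ on the set just described, and is at most $1$ for all other $z$. Hence
\[
 |D_y\Pi f|\le1-(1-q)|Z_y|/|Z|\le1-(1-q)R^d/|Z|.
\]
Using $\mu\Pi=\mu$, Lemma~\ref{le:local} and $|Z_y|\le(2R)^d$, we obtain
\[
 W_1(P,\mu)\le\frac{(2R)^de^{2b(2R)^d}}{|Z|}\,\err_V+\Bigl(1-\frac{(1-q)R^d}{|Z|}\Bigr)W_1(P,\mu).
\]
Since $W_1(P,\mu)$ is finite, $K_1\le2^de^{2b(2R)^d}/(1-q)$.
\end{proof}

Consider an inhibitory pairwise interaction $\gamma(x\mvert\xi)=\prod_{y\in\xi}\varphi(x-y)$ of finite range, where $\varphi$ is even and $0\le\varphi\le1$. It has \emph{strong spatial mixing} up to $\beta$ if there are $c,C>0$ with the following property. If two activity functions of bounded support are bounded by $\beta$ and agree within distance $t$ of a set $B'$, then the restrictions of the two Gibbs processes to $B'$ are within total variation distance $C|B'|e^{-ct}$. Put $g=1-\varphi$ and let $\hat g$ be its Fourier transform. Strong spatial mixing holds if $\beta\int g<e$ \citep[Theorem~1]{MP22}, and also if $\beta\sup(-\hat g)<1$ \citep{G26}.

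\begin{corollary}
Under strong spatial mixing, statement (i) of Theorem~\ref{thm:mixing} holds.
\end{corollary}

\begin{proof}
The boundary conditions $\zeta$ and $\zeta+\delta_y$ amount to activity functions on $B$ that are bounded by $\beta$ and differ only in $\B(y,r)$. For large $R$, take $t=(3d/c)\log R$. The two processes can be coupled to agree outside $\B(y,r+t)$ except on an event of probability $O(R^{-2d})$. By the GNZ equation, they have intensity at most $b$ and their total counts have second moments $O(R^{2d})$. The Cauchy--Schwarz inequality gives $J(R)=O(\log^dR)$, which implies (iii).
\end{proof}

For hard discs in the plane, the numerical value in \citet{G26} thus gives \eqref{eq:new} for $\beta\pi r^2<7.55$, whereas Dobrushin's condition requires $\beta\pi r^2<1$.

\subsection{Arbitrary activities}

We finally drop all mixing assumptions. Let $\gamma$ be a general interaction as at the beginning of Subsection~\ref{ssec:finite}, let $\mcx_n=[0,n]^d$, and let $\mu_n=\mu_{\mcx_n}^{\zeta_n}$ with arbitrary boundary conditions. We view the graph on the scale of the window, that is, we take
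\[
 d_V(x,y)=\min\{|x-y|/n,\,C_V\},\qquad\kappa_n(x,y)=\kappa(x/n,y/n),
\]
where $\kappa$ is a fixed measurable connection function on $[0,1]^d$. For $d_E$ we take the discrete edge metric. Let
\[
 Z_B^\zeta(t)=\sum_{k\ge0}\frac{e^{tk}}{k!}\int_{B^k}\prod_{j=1}^k\gamma\Bigl(x_j\Bigm|\zeta+\sum_{l<j}\delta_{x_l}\Bigr)\,dx_1\cdots dx_k
\]
be the partition function at activity $e^t$. The \emph{pressure} $p(t)=\lim_nn^{-d}\log Z^\emptyset_{\mcx_n}(t)$ is convex and non-decreasing. Its existence is recalled in Lemma~\ref{le:pressure}.

\begin{theorem}\label{thm:all}
For every $\beta>0$ the following are equivalent.
\begin{enumerate}
\item[(i)] The pressure is differentiable at $\log\beta$.
\item[(ii)] Every sequence $P_n\otimes Q_n$ with $\err_V=o(n^d)$ and $\merr\to0$ satisfies
\[
 W_{\G,i}(P_n\otimes Q_n,\mu_n\otimes Q^{\kappa_n})\longrightarrow0.
\]
\end{enumerate}
In particular, (ii) holds for all but countably many $\beta$. If $\kappa$ is Lipschitz, then for Lebesgue almost every $\beta$ there is a constant $C$ such that, for all $n$ and all $P\otimes Q$,
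\begin{equation}\label{eq:lograte}
 W_{\G,i}(P\otimes Q,\mu_n\otimes Q^{\kappa_n})\le\frac{C}{\log^{1/(2d)}(2+1/\Delta)}+\frac{C_E}2\,\merr,\qquad\Delta=\frac1n+\frac{\err_V}{n^d}.
\end{equation}
\end{theorem}

By Lemma~\ref{le:compare} and \eqref{eq:volume}, the hypotheses in (ii) are met as soon as \eqref{eq:new} tends to zero. The proof uses two classical facts about the thermodynamic limit, see \citet{R69}, which we prove in the uniform version needed here. Below, $C$ denotes constants that may depend on $d,\gamma,\beta,\kappa,C_V,C_E$.

\begin{lemma}\label{le:pressure}
The pressure exists. For $R\ge4r$, $|t-\log\beta|\le1$ and all $\zeta$,
\begin{equation}\label{eq:surface}
 \bigl|\log Z_{\mcx_R}^\zeta(t)-R^dp(t)\bigr|\le CR^{d-1}.
\end{equation}
If $\theta=p'(\log\beta)$ exists, then $\theta>0$ and
\[
 \chi(R):=\sup_\zeta\int\bigl|R^{-d}|\xi|-\theta\bigr|\,\mu_{\mcx_R}^\zeta(d\xi)\longrightarrow0\quad\text{as }R\to\infty.
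\]
For almost every $\beta$ we have $\chi(R)=O(R^{-1/2})$.
\end{lemma}

\begin{proof}
For $B'\subset B$, inserting the points of $B'$ first shows that
\[
 0\le\log Z_B^\zeta(t)-\log Z_{B'}^\zeta(t)\le e^t\,|B\setminus B'|\sup\gamma.
\]
For $n\ge R$, place $\lfloor n/R\rfloor^d$ cubes of side $R$ in $\mcx_n$ and remove a boundary layer of width $r$ from each. The partition function of the remaining set factorises and does not depend on $\zeta$. With $F(R)=\log Z^\emptyset_{(r,R-r)^d}(t)$ we get
\[
 \bigl|\log Z_{\mcx_n}^\zeta(t)-\lfloor n/R\rfloor^dF(R)\bigr|\le C\bigl(n^d-\lfloor n/R\rfloor^d(R-2r)^d\bigr).
\]
So all limit points of $n^{-d}\log Z^\emptyset_{\mcx_n}(t)$ lie within $C/R$ of $F(R)/R^d$, and the limit exists. The case $n=R$ then gives \eqref{eq:surface}.

Let $t=\log\beta$ and $0<a\le1$. Differentiability means that
\[
 \omega(a)=\max_\pm\frac{p(t\pm a)-p(t)\mp a\theta}{a}
\]
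tends to zero with $a$. By \eqref{eq:surface}, the number $N$ of points under $\mu_{\mcx_R}^\zeta$ satisfies
\[
 \E e^{\pm a(N-\theta R^d)}\le\exp\bigl(a\omega(a)R^d+CR^{d-1}\bigr).
\]
Jensen's inequality and $e^{|z|}\le e^z+e^{-z}$ give $\chi(R)\le\omega(a)+C/(aR)$. Hence $\chi(R)\to0$, and $\theta>0$ follows from \eqref{eq:volume}. A convex function has a second order Taylor expansion almost everywhere. At such points $\omega(a)=O(a)$, and we choose $a=R^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume (i), and let $n$ be so large that $M=\theta n^d/2\ge2$. By Lemma~\ref{le:edges} we may replace $Q$ by $Q^{\kappa_n}$ at a cost of $\frac12C_E\merr$. Let $R\ge4r$ be such that $n/R$ is an integer, and partition $\mcx_n$ into cubes $B_j$ of side $R$. Put $S(\xi)=\sum_j|\xi(B_j)-\theta R^d|$. Applying Lemma~\ref{le:local} to each summand gives
\begin{equation}\label{eq:counts}
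 \E S(\Xi)\le n^d\chi(R)+e^{2bR^d}\err_V.
\end{equation}

We next replace $\kappa_n$ by the function $\kappa_n^R$ obtained by averaging it over each $B_j\times B_l$. Let $h=|\kappa_n-\kappa_n^R|$ and $\bar h=n^{-2d}\iint h$. By Lemma~\ref{le:edges}, the cost is at most $C_E/2$ times the expected average of $h$ over $\Xi^{\atwo}$. The event $\{|\Xi|<M\}$ contributes at most $\E S(\Xi)/M$ to this expectation. Its complement contributes at most $M^{-1}\mcc_PU$, where
\[
 U(\xi,x)=\one_{\{|\xi|\ge M/2\}}\frac1{|\xi|}\sum_{y\in\xi}h(x,y)\in[0,1].
\]
Replacing $\mcc_P$ by $\mcb_P$ twice, we find
\[
 \mcc_PU\le\err_V+\frac{2b}M\,\E\sum_{y\in\Xi}\int h(x,y)\,dx
 \le\err_V+\frac{2b}M\bigl(n^d\err_V+bn^{2d}\bar h\bigr).
\]
So the cost is at most $C(\bar h+n^{-d}\E S(\Xi)+n^{-d}\err_V)$. This estimate and \eqref{eq:counts} also apply to $\Eta\sim\mu_n$, whose vertex error is zero.

It remains to compare $P\otimes Q^{\kappa_n^R}$ with $\mu_n\otimes Q^{\kappa_n^R}$. Take $\Xi$ and $\Eta$ independent, and match $\min\{\Xi(B_j),\Eta(B_j)\}$ vertices within each cube, $k$ in total. Corresponding pairs have the same edge probability, so we give them the same edges. With $N=\max\{|\Xi|,|\Eta|\}$ and $T=S(\Xi)+S(\Eta)$, we have $N-k\le T$ and $N\ge2M-T/2$. Hence $1-k/N\le T/M$ whenever $N\ge1$. By \eqref{eq:partial}, the two graphs are at distance at most $\tC_iT/M+\sqrt dR/n$. Altogether,
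\begin{equation}\label{eq:blocks}
 W_{\G,i}(P\otimes Q,\mu_n\otimes Q^{\kappa_n})\le C\Bigl(\chi(R)+\frac Rn+\bar h+e^{2bR^d}\frac{\err_V}{n^d}\Bigr)+\frac{C_E}2\,\merr.
\end{equation}

Given $R_0\in[4r,n]$, choose $R=n/\lfloor n/R_0\rfloor\in[R_0,2R_0]$. For fixed $R_0$ we have $\bar h\to0$, since averages of $\kappa$ over grids of vanishing mesh converge to $\kappa$ in $L^1$. Letting first $n\to\infty$ and then $R_0\to\infty$ proves (ii).

If $\kappa$ is Lipschitz, then $\bar h\le CR/n$. For small $\Delta$ we may define $R_0$ by $2b(2R_0)^d=\frac12\log(1/\Delta)$. For almost every $\beta$, the bracket in \eqref{eq:blocks} is then at most $C(R_0^{-1/2}+R_0\Delta+\Delta^{1/2})$, which gives \eqref{eq:lograte}. For $\Delta$ bounded away from zero, \eqref{eq:lograte} holds because the metric is bounded.

Now suppose that (i) fails, and let $0\le\theta_-<\theta_+$ be the one-sided derivatives of $p$ at $t=\log\beta$. Put $a=n^{-1/2}$, and let $P_n^\pm$ be the Gibbs laws on $\mcx_n$ with boundary condition $\zeta_n$ and activities $\beta e^{\pm a}$. Their vertex errors relative to $\mu_n$ are $O(an^d)=o(n^d)$. By \eqref{eq:surface} and convexity, their numbers of points $N^\pm$ satisfy
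\[
 \E e^{\mp aN^\pm}=\frac{Z_{\mcx_n}^{\zeta_n}(t)}{Z_{\mcx_n}^{\zeta_n}(t\pm a)}\le\exp\bigl(\mp a\theta_\pm n^d+Cn^{d-1}\bigr).
\]
For every $c>0$, Markov's inequality shows that $N^+\ge(\theta_+-c)n^d$ and $N^-\le(\theta_-+c)n^d$ with probability tending to one. Consequently,
\[
 \liminf_{n\to\infty}W_{\G,i}(P_n^+\otimes Q^{\kappa_n},P_n^-\otimes Q^{\kappa_n})\ge C_V(1-\theta_-/\theta_+)>0.
\]
Both sequences satisfy the hypotheses in (ii). By the triangle inequality, at least one of them violates the conclusion.
\end{proof}

\begin{remark}
Exceptional activities do occur. In dimension $d\ge2$, the density of the attractive area-interaction process jumps as a function of the activity if the interaction is strong enough; see \citet{R71} and \citet{CCK95}. Hence \eqref{eq:new} cannot hold for all bounded interactions of finite range at all activities, even with distances measured on the scale of the window. We do not know the best possible rate in \eqref{eq:lograte}.
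\end{remark}

\end{document}
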